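\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pb}{\overline{p}}

\title[Bipartite Graphs, Blow-ups, and Hendrickson's Conjecture]{Bipartite Graphs, Blow-ups, and Hendrickson's Global Rigidity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frank and Jiang determined which $k$-chains with $\binom{d+2}{2}$ vertices are counterexamples to Hendrickson's conjecture in $\R^d$, and Tanigawa showed that no larger $k$-chain is one. We prove that an arbitrary bipartite graph with $\binom{d+2}{2}$ vertices is a counterexample exactly when it is redundantly birigid, a condition from the completion of matrices of rank $d+1$. We also prove that every birigid graph with more vertices is generically globally rigid. This gives an explicit classification for a large family of blow-ups, bipartite or not. We use it to disprove the conjecture of Frank and Jiang that every connected graph can be blown up into a counterexample, and we find all minimal graphs for which their conjecture fails. Along the way we show that a pair of vertices that is linked in $\R^{d+1}$ is globally linked in $\R^d$, as conjectured by Garamv\"olgyi and Jord\'an.
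\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A \emph{framework} $G(p)$ is a graph $G=(V,E)$ together with a point $p_i\in\R^d$ for each vertex $i$. Two frameworks of $G$ are \emph{equivalent} if their edge lengths agree, and \emph{congruent} if all of their pairwise distances agree. We call $G(p)$ \emph{globally rigid} if every equivalent framework in $\R^d$ is congruent to it, and \emph{locally rigid} if this holds for the equivalent frameworks near $p$. A point of $\R^m$ is \emph{generic} if its coordinates are algebraically independent over $\Q$. A graph is \emph{generically locally rigid} (GLR) or \emph{generically globally rigid} (GGR) if its generic frameworks have the corresponding property. It is \emph{generically redundantly rigid} (GRR) if it is GLR and remains so when any one edge is deleted.

Throughout, $d\ge1$, $n=|V|$, and
\[
D=d+1,\qquad N=\binom{d+2}{2}.
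\]
We write $\pb_i=(p_i,1)\in\R^D$, and $P$ denotes the $n\times D$ matrix with rows $\pb_i$. For generic $p$, any $D$ of these rows are linearly independent.

The \emph{rigidity matrix} is the Jacobian of $p\mapsto(\frac12|p_i-p_j|^2)_{ij\in E}$. Let $r(G)$ be its rank at a generic point. By Asimow and Roth \cite{ar}, a graph with $n\ge D$ is GLR if and only if $r(G)=dn-\binom{d+1}{2}$.

A \emph{stress} of $G(p)$ is a symmetric $V\times V$ matrix $\Omega$ such that $\Omega P=0$ and $\Omega_{ij}=0$ for all distinct nonadjacent $i,j$. Its rows sum to zero, and its entries on the edges form a linear dependence among the rows of the rigidity matrix. Every such dependence arises from exactly one stress. For generic $p$, the stresses therefore form a space of dimension $|E|-r(G)$, and an edge can be deleted without lowering $r(G)$ exactly when some stress is non-zero on it.

\begin{theorem}[Connelly \cite{cn2}, Gortler--Healy--Thurston \cite{ght}]\label{thm:ght}
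Let $p$ be generic.
\begin{enumerate}
\item Every stress of $G(p)$ is a stress of every equivalent framework in $\R^d$.
\item If $G(p)$ is globally rigid, then $G$ is GGR.
\item If $n\ge d+2$, then $G$ is GGR if and only if $G(p)$ has a stress of nullity $D$.
\end{enumerate}
\end{theorem}

Hendrickson \cite{he} proved that a GGR graph with at least $d+2$ vertices is $(d+1)$-connected and GRR, and he conjectured the converse. It holds for $d\le2$ \cite{cn2,jj}. Following \cite{fj}, we call a graph \emph{generically partially rigid} (GPR) if it is $(d+1)$-connected and GRR but not GGR. The first examples were Connelly's graphs $K_{a,b}$ with $a,b\ge d+2$ and $a+b=N$ \cite{cn}. Complete bipartite graphs are now fully understood.

\begin{theorem}[\cite{br,cn,cgt,jo2}]\label{thm:kab}
Let $a,b\ge d+1$. In $\R^d$, the graph $K_{a,b}$ is GLR if and only if $a+b\ge N$, and it is GGR if and only if $a+b>N$.
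\end{theorem}

The \emph{cone} over a graph is obtained by adding one vertex adjacent to all the others.

\begin{theorem}[Whiteley \cite{wh}, Connelly--Whiteley \cite{cw}]\label{thm:cone}
A graph is GLR (respectively GGR) in $\R^d$ if and only if its cone is GLR (respectively GGR) in $\R^{d+1}$.
\end{theorem}

We also use the elementary fact that adding a vertex of degree at least $D$ to a GGR graph gives a GGR graph.

A \emph{blow-up} of a graph $H$ replaces each vertex $x$ by an independent set $V_x$ of size $a_x\ge1$, and each edge $xy$ by all edges between $V_x$ and $V_y$. A \emph{$k$-chain} is a blow-up of the path on $k$ vertices.

\begin{theorem}[Frank and Jiang \cite{fj}]\label{thm:fj}
For $k\ge4$, a $k$-chain with $N$ vertices and sizes $a_1,\dots,a_k$ is GPR if and only if $a_2,\dots,a_{k-1}\ge d+1$, both $a_2$ and $a_{k-1}$ are at least $d+2$, and no two consecutive sizes equal $d+1$.
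\end{theorem}

Frank and Jiang conjectured that every $(d+1)$-connected $k$-chain with more than $N$ vertices is GGR, and Tanigawa \cite{ta} proved this. Other GPR graphs have since been built from graph joins by Sun and Ye \cite{sy}, and from body-hinge frameworks by Jord\'an, Kir\'aly and Tanigawa \cite{jkt}. Frank and Jiang also asked which subgraphs of complete bipartite graphs are GPR and which blow-ups are GPR. They conjectured that every connected graph with at least two vertices has a blow-up that is GPR in some dimension. This paper addresses these three problems.

In Section 2 we state the main result, which extends the theorems of Frank--Jiang and Tanigawa from chains to general bipartite graphs. Section 3 treats local and redundant rigidity. Section 4 treats global rigidity and completes the proof, and it also settles a conjecture of Garamv\"olgyi and Jord\'an. In Section 5 we classify a family of blow-ups that includes those of all trees other than stars. In Section 6 we disprove the blow-up conjecture and determine its minimal counterexamples. Section 7 says what remains open.

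\section{Main Result for Bipartite Graphs}

Let $G$ be bipartite with classes $A$ and $B$. We always assume that $|A|,|B|\ge D$, since otherwise $G$ is not $(d+1)$-connected. Given vectors $x_i\in\R^D$, the \emph{birigidity matrix} has one row for each edge and $D$ columns for each vertex. The row of $ij$ has $x_j$ in the columns of $i$, has $x_i$ in the columns of $j$, and is zero elsewhere. Let $\beta(G)$ be its rank for generic $x$. This matrix was studied by Singer and Cucuringu \cite{sc} and by Kalai, Nevo and Novik \cite{knn}.

Rescaling the vectors $x_i$ only rescales rows and columns, so we may take $x_i=\pb_i$ with $p$ generic. A dependence $\omega$ among the rows then says that $\sum_j\omega_{ij}\pb_j=0$ for every $i$. In other words, \emph{the dependences are the stresses with zero diagonal}, and they form a space of dimension $|E|-\beta(G)$. For $K_{A,B}$ this space is the tensor product of the spaces of linear relations among $(\pb_i)_{i\in A}$ and among $(\pb_j)_{j\in B}$, so it has dimension $(|A|-D)(|B|-D)$. Hence
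\begin{equation}\label{eq:ranks}
r(G)\le\beta(G)\le\beta(K_{A,B})=D(n-D)=dn-\binom{d+1}{2}+(n-N).
\end{equation}

We call $G$ \emph{birigid} if $\beta(G)=D(n-D)$. Equivalently, the entries indexed by $E$ determine a generic $A\times B$ matrix of rank $D$ up to finitely many possibilities. We call $G$ \emph{redundantly birigid} if it is birigid and remains so when any one edge is deleted.

\begin{theorem}\label{main}
Let $G$ be a bipartite graph with $n$ vertices, at least $d+1$ in each class.
\begin{enumerate}
\item If $n<N$, then $G$ is not GLR in $\R^d$.
\item If $n=N$, then $G$ is not GGR. It is GLR if and only if it is birigid, and it is GPR if and only if it is redundantly birigid.
\item If $n>N$ and $G$ is birigid, then $G$ is GGR. For $n=N+1$ the converse also holds.
\end{enumerate}
\end{theorem}

Part (2) describes all GPR subgraphs of Connelly's complete bipartite graphs. The harder direction of part (3) comes from the following result, in which $G$ need not be bipartite and the birigid subgraph need not be spanning.

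\begin{theorem}\label{thm:complete}
Let $G$ be any graph containing a birigid subgraph with classes $A$ and $B$. Let $G'$ be obtained by adding all missing edges between $A$ and $B$. Then $G$ is GLR in $\R^d$ if and only if $G'$ is, and $G$ is GGR in $\R^d$ if and only if $G'$ is.
\end{theorem}

Both theorems are proved in Section 4. We first record two simple properties of birigid graphs.

\begin{proposition}\label{prop:ext}
The graph $K_{D,D}$ is birigid. Adding to one class of a birigid graph a new vertex with at least $D$ neighbors in the other class gives a birigid graph.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:ranks}. For the second, the old rows vanish on the $D$ new columns and the new rows have rank $D$ there, so $\beta$ increases by at least $D$.
\end{proof}

\begin{proposition}\label{prop:conn}
A birigid graph is $(d+1)$-connected.
\end{proposition}

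\begin{proof}
Suppose that $|S|\le d$ and $G-S$ is disconnected. Both $A\setminus S$ and $B\setminus S$ are nonempty, so some $u\in A$ and $v\in B$ lie in different components of $G-S$. Let $U$ be the component containing $u$, and let $p$ be generic. Since $\beta(G+uv)=\beta(G)$, the framework $(G+uv)(p)$ has a stress $\Omega$ with zero diagonal and $\Omega_{uv}\ne0$.

Choose an affine function on $\R^d$ whose values $\varphi_i$ at the points $p_i$ vanish on $S$ but not at $u$ or $v$. Then $\Omega\varphi=0$, and so
\[
0=\sum_{i\in U\cap A}\varphi_i(\Omega\varphi)_i-\sum_{j\in U\cap B}\varphi_j(\Omega\varphi)_j=\Omega_{uv}\varphi_u\varphi_v,
\]
because the edges inside $U$ cancel and the edges meeting $S$ contribute zero. This is a contradiction.
\end{proof}

\section{Proof of Generic Local and Redundant Rigidity}

We compare $r(G)$ with $\beta(G)$ by looking at the diagonal of a stress. The first lemma is the argument of Bolker and Roth \cite{br}.

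\begin{lemma}\label{lem:diag}
Let $\Omega$ be a symmetric matrix indexed by $A\cup B$ whose $A\times A$ and $B\times B$ blocks are diagonal. Let $x_i$ be vectors with $\sum_j\Omega_{ij}x_j=0$ for all $i$. If the matrices $x_ix_i^T$ are linearly independent, then $\Omega$ has zero diagonal.
\end{lemma}

\begin{proof}
In the identity
\[
\sum_{i\in A}x_i\Big(\sum_j\Omega_{ij}x_j\Big)^T-\sum_{j\in B}\Big(\sum_i\Omega_{ij}x_i\Big)x_j^T=0
\]
the off-diagonal terms cancel, leaving $\sum_{i\in A}\Omega_{ii}x_ix_i^T-\sum_{j\in B}\Omega_{jj}x_jx_j^T=0$.
\end{proof}

\begin{lemma}\label{lem:small}
If $G$ is bipartite and $n\le N$, then $r(G)=\beta(G)$. In particular, when $n=N$, the graph is GLR if and only if it is birigid, and GRR if and only if it is redundantly birigid.
\end{lemma}

\begin{proof}
As $x$ ranges over $\R^d$, the matrices $\overline{x}\,\overline{x}^T$ span the $N$-dimensional space of symmetric $D\times D$ matrices. For generic $p$ and $n\le N$, the matrices $\pb_i\pb_i^T$ are therefore independent. By Lemma \ref{lem:diag} every stress has zero diagonal, so $r(G)=\beta(G)$. For the remaining claims, apply this and \eqref{eq:ranks} to $G$ and to each $G-e$.
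\end{proof}

\begin{lemma}\label{lem:notggr}
If $G$ is bipartite and $r(G)=\beta(G)$, then $G$ is not GGR.
\end{lemma}

\begin{proof}
Every stress $\Omega$ of a generic framework has zero diagonal, so its $A\times A$ and $B\times B$ blocks vanish. The columns of $P$ therefore stay in the kernel of $\Omega$ when their entries on $A$, or their entries on $B$, are replaced by zeros. The nullity of $\Omega$ is thus at least $2D$, and Theorem \ref{thm:ght}(3) applies.
\end{proof}

\section{Proof of Generic Global Rigidity}

By Theorem \ref{thm:ght}(2), it is enough to find one generic framework that is globally rigid. We will arrange that a missing edge has only finitely many possible lengths, and that an inequality excludes all but one of them. This strategy is due to Tanigawa \cite{ta} and to Jord\'an and Vill\'anyi \cite{jv}, who obtain the inequality by shrinking edges outside a rigid subgraph. Here it comes from a shear, and no rigid subgraph is needed. We begin with a standard fact.

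\begin{lemma}\label{lem:fiber}
Let $F\colon\R^m\to\R^k$ be a polynomial map with rational coefficients, and let $y$ be the image of a generic point. Then the generic points of $\R^m$ that lie in $F^{-1}(y)$ are dense in $F^{-1}(y)$.
\end{lemma}

\begin{proof}
Let $F'$ consist of a maximal algebraically independent set of coordinates of $F$, say $\rho$ of them. By the Jacobian criterion, $\rho$ is the maximum rank of $dF$. The corresponding part $y'$ of $y$ is a generic point of $\R^\rho$. The critical values of $F'$ form a semialgebraic set defined over $\Q$, which has measure zero by Sard's theorem. They therefore lie in the zero set of a non-zero rational polynomial, and $y'$ is a regular value.

Let $x\in F^{-1}(y)$. Near $x$, the set $F'^{-1}(y')$ is the graph of a smooth function of $m-\rho$ of the coordinates, ranging over a ball. On this graph $dF$ and $dF'$ have the same kernel, so $F$ is constant and equal to $y$. Choose these $m-\rho$ coordinates algebraically independent over $\Q(y')$ and close to those of $x$. The coordinates of the resulting point generate a field of transcendence degree $m$, so the point is generic.
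\end{proof}

\begin{proposition}\label{prop:lift}
Let $u,v$ be nonadjacent vertices of a graph $G$, and let $h\in\Q^V$ satisfy $h_u\ne h_v$. Suppose that some generic framework of $G+uv$ in $\R^d$ has a stress $\Omega$ with $\Omega_{uv}\ne0$ and $\Omega h=0$. Then there is a generic $p$ such that $|q_u-q_v|=|p_u-p_v|$ for every $G(q)$ equivalent to $G(p)$. In particular, if $G+uv$ is GGR, then so is $G$.
\end{proposition}

\begin{proof}
Introduce one more variable $\alpha_i$ for each vertex, and for each pair $i,j$ put
\[
F_{ij}(p,\alpha)=\tfrac12|p_i-p_j|^2+(h_i-h_j)(\alpha_i-\alpha_j).
\]
Let $F=(F_{ij})_{ij\in E}$ and $g=F_{uv}$. Let $p^0$ be the generic realization in the hypothesis, and extend it to a generic point $(p^0,\alpha^0)$. At this point
\[
\sum_{ij\in E\cup\{uv\}}\Omega_{ij}\,dF_{ij}=0.
\]
Indeed, the coefficient of $dp_i$ is $\sum_j\Omega_{ij}(p^0_i-p^0_j)=0$, and the coefficient of $d\alpha_i$ is $\sum_j\Omega_{ij}(h_i-h_j)=0$. Since $\Omega_{uv}\ne0$, the Jacobian criterion shows that $g$ is algebraic over $\Q(F)$.

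Thus $g$ is a root of a polynomial with coefficients in $\Q[F]$, whose leading coefficient is non-zero at the generic point $(p^0,\alpha^0)$. It follows that $g$ takes only finitely many values on the real fiber
\[
\Phi=\{(p,\alpha):F(p,\alpha)=F(p^0,\alpha^0)\}.
\]
Let $M$ be the largest of these values, and choose $\gamma>0$ so that every other value is less than $M-\gamma$.

For $\tau\in\R^d$, consider the shear
\[
p_i\mapsto p_i+h_i\tau,\qquad \alpha_i\mapsto\alpha_i-\langle\tau,p_i\rangle-\tfrac12h_i|\tau|^2 .
\]
It increases the first term of $F_{ij}$ by
\[
(h_i-h_j)\langle\tau,p_i-p_j\rangle+\tfrac12(h_i-h_j)^2|\tau|^2
\]
and decreases the second term by the same amount. So it preserves both $\Phi$ and $g$. Since $h_u\ne h_v$, we can shear a point of $\Phi$ with $g=M$ until $p_u=p_v$. The set
\[
\{(p,\alpha)\in\Phi:\ g(p,\alpha)>M-\gamma,\ \ \tfrac12|p_u-p_v|^2<\gamma\}
\]
is therefore nonempty and open in $\Phi$. By Lemma \ref{lem:fiber} it contains a generic point $(p,\alpha)$, and there $g(p,\alpha)=M$.

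Now let $G(q)$ be equivalent to $G(p)$. Then $(q,\alpha)\in\Phi$, and
\[
g(q,\alpha)=M+\tfrac12|q_u-q_v|^2-\tfrac12|p_u-p_v|^2>M-\gamma .
\]
Hence $g(q,\alpha)=M$, which means that $|q_u-q_v|=|p_u-p_v|$. If $G+uv$ is GGR, it follows that $G(p)$ is globally rigid, and $G$ is GGR by Theorem \ref{thm:ght}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Let $G_0$ be the birigid subgraph. We add the missing edges one at a time, so it suffices to compare $G$ with $G+uv$ for nonadjacent $u\in A$ and $v\in B$. Since $\beta(G_0+uv)=\beta(G_0)$, a generic framework of $G_0+uv$ has a stress $\Omega$ with zero diagonal and $\Omega_{uv}\ne0$. Extend it by zeros to a stress of $G+uv$. Its existence shows that $r(G+uv)=r(G)$, which settles local rigidity.

Let $h$ be the indicator vector of $A$. The non-zero entries of any one row of $\Omega$ lie entirely in $A$ or entirely in $B$, and they sum to zero. Hence $\Omega h=0$. Since $h_u\ne h_v$, Proposition \ref{prop:lift} shows that $G$ is GGR whenever $G+uv$ is. The converse is immediate.
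\end{proof}

The main result now follows.

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from \eqref{eq:ranks}. Part (2) follows from Lemmas \ref{lem:small} and \ref{lem:notggr} together with Proposition \ref{prop:conn}.

If $n>N$, then $K_{A,B}$ is GGR by Theorem \ref{thm:kab}, so each of its spanning birigid subgraphs is GGR by Theorem \ref{thm:complete}. Finally, let $n=N+1$ and suppose that $G$ is GGR. By Lemma \ref{lem:notggr} and \eqref{eq:ranks},
\[
\beta(G)\ge r(G)+1=dn-\binom{d+1}{2}+1=D(n-D).
\]
So $G$ is birigid.
\end{proof}

One consequence is that counterexamples to Hendrickson's conjecture are typical among bipartite graphs of the critical size. The specialization in the proof is in the spirit of the rigid partitions of \cite{klm}.

\begin{corollary}
A uniformly random bipartite graph with classes of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ is GPR in $\R^d$ with probability tending to $1$ as $d\to\infty$.
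\end{corollary}

\begin{proof}
Split the classes into groups $A_1,\dots,A_D$ and $B_1,\dots,B_D$, each of size at least $s=\lfloor(d+2)/4\rfloor$. Outside an event of probability at most $N^2D(s+1)(3/4)^s$, any two vertices of one class have two common neighbors in every group of the other class. In that case, after any one edge is deleted, each $A_i\cup B_j$ still induces a connected graph.

Assign the $i$th standard basis vector of $\R^D$ to all vertices of $A_i\cup B_i$. The birigidity matrix becomes the direct sum of the incidence matrices of these $D^2$ connected bipartite graphs. Its rank is $\sum_{i,j}(|A_i|+|B_j|-1)=D(n-D)$, and the generic rank is at least as large. So the graph is redundantly birigid, and Theorem \ref{main}(2) applies.
\end{proof}

The stress in Proposition \ref{prop:lift} is a stress of the framework in $\R^{d+1}$ with last coordinate $h$. If such a stress exists for generic $h$, then $\{u,v\}$ is called \emph{linked} in $\R^{d+1}$. Garamv\"olgyi and Jord\'an \cite{gj} conjectured that the conclusion then holds for \emph{every} generic $p$, and they proved this for $d\le2$. It is true in all dimensions. Our proof shows that the pair is stress-linked in the sense of Garamv\"olgyi \cite{ga}.

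\begin{theorem}\label{thm:linked}
Let $u,v$ be nonadjacent vertices of $G$, and suppose that generic frameworks of $G+uv$ in $\R^{d+1}$ have a stress that is non-zero on $uv$. If $G(p)$ is generic in $\R^d$ and $G(q)$ is an equivalent framework in $\R^d$, then $|q_u-q_v|=|p_u-p_v|$.
\end{theorem}

\begin{proof}
For each $h\in\R^V$ such that $(p,h)$ is generic, choose a stress $\Omega_h$ of $(G+uv)(p)$ with $\Omega_hh=0$ and with entry $1$ on $uv$. Let $Q$ be the matrix with rows $\overline{q}_i$. Any difference $\Omega_h-\Omega_{h'}$ vanishes on $uv$, so it is a stress of $G(p)$. By Theorem \ref{thm:ght}(1) it is also a stress of $G(q)$. Hence $W=\Omega_hQ$ does not depend on $h$.

By symmetry, $h^TW=(\Omega_hh)^TQ=0$. This holds for a dense set of vectors $h$, so $W=0$. For $\Omega=\Omega_h$ we therefore have
\[
\sum_{ij\in E\cup\{uv\}}\Omega_{ij}|q_i-q_j|^2=-\operatorname{tr}(Q^T\Omega Q)=0,
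\]
and the same holds with $p$ in place of $q$. When we subtract the two identities, only the term for $uv$ remains.
\end{proof}

In particular, a graph that is GGR in $\R^d$ stays GGR when we delete an edge that is generically stressed in $\R^{d+1}$. This was conjectured by Jord\'an \cite{jo1} and is listed as open in \cite{ga}.

\section{Thick Blow-ups}

We now obtain conditions as explicit as those of Theorem \ref{thm:fj}. Let $G$ be a blow-up of a connected graph $H$. Call a vertex $x$ of $H$ \emph{heavy} if $a_x\ge d+1$, and \emph{light} otherwise. The \emph{core} is the subgraph of $H$ induced by the heavy vertices. The blow-up is \emph{thick} if the core is connected and has an edge, and no two light vertices are adjacent.

If $H$ has an edge, every blow-up whose sizes are all at least $d+1$ is thick. So is every $(d+1)$-connected blow-up of a tree other than a star, because cut vertices of $H$ must be heavy. A thick blow-up is $(d+1)$-connected, since deleting $d$ vertices leaves a vertex in every heavy part.

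When the core is bipartite, call a light vertex \emph{mixed} if it has neighbors in both color classes of the core. Let $t$ be the sum of the sizes of the mixed vertices. Put $N_t=\binom{d-t+2}{2}$ if $t<d$, and $N_t=0$ if $t\ge d$.

\begin{theorem}\label{thm:thick}
Let $G$ be a thick blow-up of $H$ with $n$ vertices. If the core is not bipartite, then $G$ is GGR in $\R^d$. If the core is bipartite, then $G$ is not GLR when $n-t<N_t$, and it is GGR when $n-t>N_t$. When $n-t=N_t$, it is GLR but not GGR, and it is GPR if and only if both of the following conditions hold:
\begin{enumerate}
\item $a_y\ge d+2$ whenever $y$ is the neighbor of a leaf of $H$;
\item $H$ has no bridge $xy$ such that $a_x=a_y=d+1$ and some component of $H-xy$ is bipartite.
\end{enumerate}
\end{theorem}

For a path we have $t=0$, and we recover Theorem \ref{thm:fj} and Tanigawa's theorem for $k\ge4$. The proof begins with the smallest non-bipartite case.

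\begin{lemma}\label{lem:tri}
If $a,b,c\ge D$, then the complete tripartite graph $K_{a,b,c}$ is GGR in $\R^d$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be the classes, and let $u,v\in X$ be distinct. By Proposition \ref{prop:ext} there is a birigid subgraph with classes $Y\cup\{u\}$ and $Z\cup\{v\}$. By Theorem \ref{thm:complete}, adding $uv$ does not affect whether the graph is GGR. Repeating this in all three classes produces a complete graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
Take a spanning tree of the core, and attach any set of light vertices to it as leaves, using edges of $H$. The blow-up of the resulting tree is birigid by Proposition \ref{prop:ext}, as we see by starting at an edge of the core and working outward.

Suppose first that the core is not bipartite. Attaching all the light vertices gives a spanning birigid subgraph, with classes $A$ and $B$. By Theorem \ref{thm:complete} we may add all edges between $A$ and $B$. Some edge $xy$ of the core has $V_x$ and $V_y$ in the same class, say $A$. Now $V_x$, $V_y$ and $B$ span a complete tripartite graph, which is GGR by Lemma \ref{lem:tri}. Every other vertex is adjacent to all of $B$, so $G$ is GGR.

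From now on the core is bipartite. Let $T$ be the union of the mixed parts. Then $G-T$ is bipartite and birigid, with classes $A$ and $B$. A vertex of $T$ has at least $D$ neighbors in each class, so Proposition \ref{prop:ext} allows us to add it to either class. By Theorem \ref{thm:complete}, we may therefore add all edges between $A$ and $B$, between $T$ and $A\cup B$, and inside $T$, without affecting local or global rigidity. The result $G^*$ is the $t$-fold cone over $K_{A,B}$.

If $t<d$, Theorems \ref{thm:kab} and \ref{thm:cone} give the stated trichotomy. If $t\ge d$, then $T$ together with one vertex from each of $A$ and $B$ is a clique in which every other vertex of $G^*$ has at least $D$ neighbors. So $G^*$ is GGR.

It remains to decide when $G$ is GRR, assuming $n-t=N_t$. Fix a generic $p$. Permuting the vertices within parts shows that, for an edge $xy$ of $H$, either every edge between $V_x$ and $V_y$ carries a non-zero stress or none does. In the first case we call $xy$ \emph{stressed}. Then $G$ is GRR if and only if every edge of $H$ is stressed.

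[$\Rightarrow$] Let $\pi\colon\R^D\to\R^{D-t}$ be a linear surjection whose kernel is spanned by the vectors $\pb_z$ with $z\in T$, and which depends only on these vectors. The other points are generic, and there are $\binom{D-t+1}{2}$ of them. So the matrices $(\pi\pb_i)(\pi\pb_i)^T$ with $i\in A\cup B$ are independent. Applying Lemma \ref{lem:diag} to the vectors $\pi\pb_i$, we find that every stress $\Omega$ of $G(p)$ has $\Omega_{ii}=0$ for all $i\in A\cup B$.

Suppose that condition (1) fails at a leaf $x$ with neighbor $y$. The neighbor of a leaf is heavy, so $a_y=D$, and a leaf is not mixed. For $i\in V_x$ we get $\sum_{j\in V_y}\Omega_{ij}\pb_j=0$. These $D$ vectors are independent, so $xy$ is not stressed.

Suppose that condition (2) fails, and that the component $H_x$ of $H-xy$ containing $x$ is bipartite. Then $H_x$ has no mixed vertex, since a mixed vertex and a path in the core between two of its neighbors would form an odd cycle in $H_x$. Let $U$ be the union of the parts of $H_x$, and say $V_x\subseteq A$. For every stress $\Omega$,
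\[
0=\sum_{i\in U\cap A}\pb_i\Big(\sum_j\Omega_{ij}\pb_j\Big)^T-\sum_{j\in U\cap B}\Big(\sum_i\Omega_{ij}\pb_i\Big)\pb_j^T
=\sum_{i\in V_x,\,j\in V_y}\Omega_{ij}\pb_i\pb_j^T .
\]
The vectors of $V_x$ form a basis of $\R^D$, and so do those of $V_y$. Hence all these $\Omega_{ij}$ vanish, and $xy$ is not stressed.

[$\Leftarrow$] We build stresses from walks. Let $x_0,x_1,\dots,x_{2k}=x_0$ be a closed walk in $H$, and let $s_0,s_1\in\R^D$ be non-zero. Suppose that $c_i\in\R^V$ is supported on $V_{x_i}$ and satisfies $P^Tc_i=s_{i\bmod2}$, with $c_{2k}=c_0$. Then
\[
\Omega=\sum_{i=0}^{2k-1}(-1)^i\big(c_ic_{i+1}^T+c_{i+1}c_i^T\big)
\]
is a stress, because the two terms of $\Omega P$ that begin with $c_i$ cancel. The vector $c_i$ exists if $x_i$ is heavy. It can be taken to be a standard basis vector if $s_{i\bmod 2}=\pb_z$ for some $z\in V_{x_i}$. We may also let the walk \emph{pause}, with $c_i=c_{i+1}$ a standard basis vector, since such a step changes only the diagonal of $\Omega$.

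Assume conditions (1) and (2), and let $xy$ be an edge of $H$. There are three cases.

\emph{Case 1: $xy$ is not a bridge.} Then $xy$ lies on a cycle with at most one light vertex. To see this, suppose first that $x$ is light. It has a second neighbor, which is heavy and is joined to $y$ in the core. If instead both ends are heavy, then either $xy$ lies on a cycle of the core, or some light vertex has neighbors in both components of the core with $xy$ deleted.

If the cycle has no light vertex, it is even, and we take any $s_0=s_1\ne0$. Otherwise we take $s_0=s_1=\pb_z$ for a vertex $z$ of the light part, and we pause once at $z$ if the cycle is odd. The walk uses $xy$ exactly once, so $xy$ is stressed.

\emph{Case 2: one end, say $y$, has $a_y\ge D+1$.} The neighbors of $y$ have total size at least $D+1$. This follows from condition (1) if $y$ is a leaf, and otherwise from the fact that $y$ has a heavy neighbor. So some edge between $V_x$ and $V_y$ lies in a copy of $K_{D+1,D+1}$. That graph has a stress which is non-zero on every edge, namely the product of the linear relations among the vectors $\pb_i$ on its two sides.

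\emph{Case 3: $xy$ is a bridge and $a_x,a_y\le D$.} By condition (1), neither end is a leaf. A light end would then place $xy$ on a cycle, so $a_x=a_y=D$. By condition (2), neither component of $H-xy$ is bipartite, so each contains a mixed vertex. Choose vertices $z$ and $z'$ of $G$ in mixed parts on the side of $x$ and on the side of $y$, respectively. Within its component, each of these two mixed vertices is joined to the end of the bridge by walks of both parities whose other vertices are heavy.

Form a closed walk as follows. Go from the part of $z$ to $x$ in an even number of steps, cross to $y$, and go to the part of $z'$ in an even number of steps. Return to $y$ in an odd number of steps, cross to $x$, and return to the start in an odd number of steps. Take $s_0=\pb_z$ and $s_1=\pb_{z'}$. Both crossings begin at an even time, so
\[
\sum_{i\in V_x,\,j\in V_y}\Omega_{ij}\pb_i\pb_j^T=s_0s_1^T+s_1s_0^T\ne0 .
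\]
Thus $xy$ is stressed.
\end{proof}

\section{The Blow-up Conjecture}

Call a connected graph with at least two vertices \emph{expandable} if it has a blow-up that is GPR in some dimension. Frank and Jiang conjectured that all such graphs are expandable, with experimental support from graphs with at most five vertices. An \emph{odd sunlet} is an odd cycle with one pendant vertex attached to each of its vertices. The smallest one has six vertices.

\begin{theorem}\label{thm:conj}
No odd sunlet is expandable. A connected graph with at least two vertices and no induced odd sunlet has a GPR blow-up in every sufficiently large dimension.
\end{theorem}

So the conjecture is false, and its minimal counterexamples with respect to induced subgraphs are exactly the odd sunlets. For the proof, call a nonempty set $X$ of vertices of $H$ \emph{good} if it induces a connected bipartite graph and every other vertex has a neighbor in $X$.

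\begin{lemma}\label{lem:good}
If $H$ has at least two vertices and has a good set, then it has a GPR blow-up in every sufficiently large dimension.
\end{lemma}

\begin{proof}
Let $X$ be a maximal good set. Then $|X|\ge2$, and each of the $t$ vertices outside $X$ has neighbors in both color classes of $X$. For large $d$ we have $N_t\ge|X|(d+2)$. Give the vertices of $X$ sizes of at least $d+2$ with sum $N_t$, and give all other vertices size $1$. Call the blow-up $G$.

Delete the edges of $G$ between light parts. What remains is a thick blow-up $G'$, which is GPR by Theorem \ref{thm:thick}. Since $G'$ spans $G$, the graph $G$ is $(d+1)$-connected and GRR. It is also a spanning subgraph of the $t$-fold cone $G^*$ from the proof of Theorem \ref{thm:thick}. That cone is not GGR, so $G$ is not GGR either.
\end{proof}

The next lemma is a special case of the structural domination theorem of Bacs\'o \cite{ba} and Tuza \cite{tu}. We include a short proof.

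\begin{lemma}\label{lem:dom}
A connected graph with no good set contains an induced odd sunlet.
\end{lemma}

\begin{proof}
Let $H$ be a minimal connected induced subgraph with no good set. It has at least three vertices. Let $w$ be a vertex of $H$ that is not a cut vertex. Then $H-w$ has a good set $X$, which contains no neighbor of $w$.

Suppose that $w$ has at least two neighbors, and delete all of them except one, say $y$. The remaining graph $H'$ is connected, because $X$ is connected and dominates $H'-w$. By minimality, $H'$ has a good set $X'$, and this set contains $y$ because $y$ is a cut vertex of $H'$. But then $X'\cup\{w\}$ is good in $H$, a contradiction.

So every vertex of $H$ is a leaf or a cut vertex. The cut vertices therefore form a connected dominating set. This set is not good, so it contains an induced odd cycle $Z$. For each $z\in Z$, choose a neighbor of $z$ in a component of $H-z$ that does not meet $Z$. These neighbors are distinct and pairwise nonadjacent, and each has only one neighbor on $Z$. Together with $Z$ they induce an odd sunlet.
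\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
In a $(d+1)$-connected blow-up of an odd sunlet, the vertices of the cycle are heavy, since they are cut vertices. The blow-up is therefore thick, and its core is not bipartite. By Theorem \ref{thm:thick} it is GGR, so it is not GPR. The second claim follows from Lemmas \ref{lem:good} and \ref{lem:dom}.
\end{proof}

A graph that contains an odd sunlet can still be expandable. For example, every cone has a good set. One might hope for a simple description of all expandable graphs, but no efficiently testable one exists unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}
It is NP-hard to decide whether a connected graph is expandable.
\end{theorem}

\begin{proof}
Given a 3-SAT formula, we construct a graph $H$. Begin with a vertex $z$ and a pendant vertex attached to it. For each occurrence $\ell$ of a literal, add three vertices $\ell_1,\ell_2,\ell_3$ adjacent to $z$. Whenever $\ell$ and $\ell'$ are complementary, join every $\ell_i$ to every $\ell'_j$. Finally, for each clause $(\ell,\ell',\ell'')$ and each $i\in\{1,2,3\}$, add a \emph{clause vertex} adjacent to $\ell_i$, $\ell'_i$ and $\ell''_i$.

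If the formula has a satisfying assignment, then $z$ and the vertices of the true occurrences induce a dominating star. So $H$ is expandable by Lemma \ref{lem:good}.

Suppose that the formula is unsatisfiable, and let $G$ be a $(d+1)$-connected blow-up of $H$, for any $d$. Every vertex of $G$ has degree at least $D$. The pendant vertex shows that $a_z\ge D$. The three clause vertices of a clause show that its nine literal vertices have total size at least $3D$. Each clause therefore has an occurrence $\ell$ for which $U_\ell=V_{\ell_1}\cup V_{\ell_2}\cup V_{\ell_3}$ has at least $D$ vertices. Choose one such occurrence in every clause.

Since the formula is unsatisfiable, two chosen occurrences $\ell$ and $\ell'$ are complementary. Then $V_z$, $U_\ell$ and $U_{\ell'}$ span a complete tripartite graph, which is GGR by Lemma \ref{lem:tri}. Add the remaining neighbors of $V_z$, and then the parts of the clause vertices. Each added vertex has at least $D$ neighbors already present, so $G$ is GGR. Hence $H$ is not expandable.
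\end{proof}

\section{Further Exploration}

Theorem \ref{main} reduces the global rigidity of bipartite graphs with at most $N+1$ vertices to the rank of the birigidity matrix. This rank is easy to compute with a randomized algorithm, but we do not give a combinatorial formula for it in general.

For $n\ge N+2$ the theorem gives only a sufficient condition, and the condition is not necessary. In the plane, $K_{4,4}$ minus two disjoint edges is $3$-connected and GRR, hence GGR \cite{jj}. It has $N+2=8$ vertices and $14$ edges, while birigidity would require $15$. We have not classified the bipartite GPR graphs in this range.

Theorem \ref{thm:thick} needs some restriction on the sizes, since every graph is a blow-up of itself. A natural next case is that of blow-ups of cycles with two or more light vertices, which includes the rings found in \cite{fj}.

Finally, Proposition \ref{prop:lift} applies to any height function $h$, and we have used it only for indicator vectors. It would be interesting to know which other families of graphs can be classified by other choices of $h$.

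\end{document}
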